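\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{H^s_0(\Omega)}
\newcommand{\cs}{C^0_s(\overline\Omega)}
\newcommand{\cone}{{\rm int}(\cs_+)}
\newcommand{\one}{{\bf 1}}
\newcommand{\D}{{\mathcal D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Exact multiplicity for the fractional logistic equation]{A nonlocal time map and exact multiplicity for the fractional logistic equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all positive solutions of the superdiffusive logistic equation for the fractional Laplacian on an interval, for every order $s\in(0,1)$ and all exponents. There is no solution below a threshold value of the parameter, exactly one at the threshold, and exactly two above it. The same holds for a class of reactions containing the bistable cubic. The proof uses a nonlocal counterpart of the classical time map, which needs no structural condition on the reaction: a positive solution, together with the parameter, is uniquely determined by its maximum.
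\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
In this paper we count the solutions of the problem
\[(P_\lambda)\qquad\begin{cases}
(-\Delta)^s u=\lambda u^{q-1}-u^{r-1} & \text{in $\Omega$}\\
u>0 & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$,}
\end{cases}\]
where $\Omega=(-1,1)$, $s\in(0,1)$, $\lambda>0$, and
\[(-\Delta)^su(x)=c_s\lim_{\eps\to0^+}\int_{\{|x-y|>\eps\}}\frac{u(x)-u(y)}{|x-y|^{1+2s}}\,dy\]
is the operator with symbol $|\xi|^{2s}$. Solutions are understood weakly, in $\hs\cap L^r(\Omega)$. They are the equilibria of a population which disperses by long jumps and cannot survive outside $\Omega$. We assume $2<q<r$. This is the {\em superdiffusive} case, in which the growth rate per capita increases at low densities.

Iannizzotto, Mosconi, and Papageorgiou \cite{IMP} studied the logistic equation for the fractional $p$-Laplacian, with $p\ge2$ and subcritical exponents, in smooth bounded domains of $\R^N$, $N\ge 2$. For $q\le p$ they found the exact number of solutions. For $q>p$ they found a threshold $\lambda_*$, with {\em at least} one solution for $\lambda=\lambda_*$ and {\em at least} two for $\lambda>\lambda_*$. They left open whether the two solutions merge as $\lambda\to\lambda_*^+$, and their variational method gives no upper bound on the number of solutions.

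For the Laplacian, upper bounds of this kind are obtained on intervals and balls by ODE methods. Smoller and Wasserman \cite{SW} used the time map, which expresses the length of the interval as a function of the maximum of the solution. Korman, Li, and Ouyang \cite{KLO}, Wei \cite{W}, and Ouyang and Shi \cite{OS} combined bifurcation theory with Sturm comparison. Neither an initial value problem nor Sturm comparison is directly available for $(-\Delta)^s$, even on an interval.

The closest nonlocal results concern uniqueness. Frank, Lenzmann, and Silvestre \cite{FL,FLS} proved it for ground states of $(-\Delta)^su+u=u^{q-1}$ in the whole space. Fall and Weth \cite{FW} proved it for all positive solutions of $(-\Delta)^su=u^{q-1}$ and of $(-\Delta)^su+u=u^2$ on an interval. On the line, Jiang, Zeng, and Zhou \cite{JZZ} recently treated a class of reactions with $f(t)/t$ increasing, and Su, Zhang, and Zhang \cite{SZZ} treated pure powers for a mixed local and nonlocal operator. In $(P_\lambda)$ neither $f(t)/t$ nor $f'(t)$ is monotone, and degenerate solutions do occur. Our main result is the following.

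\begin{theorem}\label{main}
Let $s\in(0,1)$ and $2<q<r<\infty$. There exists $\lambda_*>0$ such that:
\begin{itemize}
\item[$(a)$] if $\lambda<\lambda_*$, then $(P_\lambda)$ has no solution;
\item[$(b)$] $(P_{\lambda_*})$ has exactly one solution $u_*$;
\item[$(c)$] if $\lambda>\lambda_*$, then $(P_\lambda)$ has exactly two solutions $u_\lambda>v_\lambda$. They are nondegenerate, with Morse index $0$ and $1$ respectively.
\end{itemize}
The solutions form a single $C^1$ curve, $u_\lambda$ is strictly increasing in $\lambda$, and both $u_\lambda$ and $v_\lambda$ tend to $u_*$ as $\lambda\to\lambda_*^+$.
\end{theorem}

\noindent
No subcriticality is assumed. Theorem \ref{main} follows from Theorem \ref{exact}, which also covers $f(t)=t(t-b)(1-t)$ with $0<b<1/2$, and so extends the Smoller--Wasserman diagram for this cubic to all $s\in(0,1)$. Both are statements about the problem
\begin{equation}\label{gen}
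(-\Delta)^su=\mu f(u)\ \text{ in $\Omega$},\qquad u>0\ \text{ in $\Omega$},\qquad u=0\ \text{ in $\Omega^c$},
\end{equation}
where $\mu>0$ and $u$ is bounded. By scaling, $\mu^{1/(2s)}$ plays the role of the half-length of the interval. We show that \eqref{gen} has a time map, whatever the shape of $f$.

\begin{theorem}\label{main2}
Let $f\in C^1([0,\infty))\cap C^2((0,\infty))$ with $f(0)\ge0$. For every $M>0$ there is at most one pair $(\mu,u)$ solving \eqref{gen} with $\max u=M$. The values $M$ which occur form an open set, on which $\mu=\mu(M)$ is of class $C^1$. The solution is degenerate if and only if $\mu'(M)=0$.
\end{theorem}

\noindent
A more precise statement is Theorem \ref{time}. Two further steps lead to Theorem \ref{main}. First, every solution has positive second linearized eigenvalue (Theorem \ref{index}). The key is that the derivative of a Pohozaev function changes sign at most once. Second, a degenerate solution has a strictly smaller parameter than every other solution (Theorem \ref{fold}). This global statement replaces the usual computation of the direction of a turn. It follows from Jensen's inequality and a conserved nonlocal Wronskian.

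Several ideas come from earlier work. Nodal domains of the extension were used in \cite{BK,FL,FLS}, and Fall and Weth \cite{FW} combined them with the positivity of the linearized operator on odd functions. The test functions $xu'+\beta u$ are classical, see \cite{Kw,OS}. Monotonicity of the quotient of a kernel element by $-u'$ is proved, in another setting, in \cite{SZZ}. Our first integral is a form of the Hamiltonian identity of \cite{CSi}. Convexity along interpolations of level sets yields uniqueness in \cite{DYY,JZZ}. There the convex quantity is the energy, while here it is the logarithm of the first integral, and the interpolation is different.

Our results are restricted to $N=1$ and $p=2$. We do not settle the corresponding questions for balls in higher dimension or for $p\ne2$ (see Remark \ref{limits}).

\medskip\noindent
{\bf Structure of the paper:} Section \ref{sec2} collects known facts and develops the nodal tools. Section \ref{sec3} constructs the time map. Section \ref{sec4} bounds the Morse index, Section \ref{sec5} studies degenerate solutions, and Section \ref{sec6} proves exact multiplicity.

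\medskip\noindent
{\bf Notation:} We write $A=(-\Delta)^s$, $K(z)=c_s|z|^{-1-2s}$, and $A_\eps$ for the operator with kernel $K_\eps=K\one_{\{|z|>\eps\}}$. We set $d(x)=(1-|x|)^+$ and $F(t)=\int_0^tf$. A function $g\in L^1(\R)$ is {\em regular} in an open set if it is locally $C^{2s+\alpha}$ there for some $\alpha>0$; then $A_\eps g\to Ag$ locally uniformly in that set. The letter $C$ denotes various positive constants.

\section{Preliminaries}\label{sec2}

\noindent
Throughout the paper we assume:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}_0$] $f\in C^1([0,\infty))\cap C^2((0,\infty))$ and $f(0)\ge0$.
\end{itemize}
Let $\hs$ be the space of functions in $H^s(\R)$ vanishing in $\Omega^c$, with
\[[\psi]^2=\frac12\iint_{\R^2}(\psi(x)-\psi(y))^2K(x-y)\,dx\,dy.\]
A solution of \eqref{gen} is a weak solution in $\hs\cap L^\infty(\Omega)$. Let $\cs$ be the space of functions $w$, vanishing in $\Omega^c$, such that $w/d^s$ extends continuously to $\overline\Omega$, with norm $\|w/d^s\|_\infty$. The interior $\cone$ of its positive cone is given by $\min w/d^s>0$. We denote by $X$ the subspace of even functions, and set $\partial w=(w/d^s)(1)$.

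The following linear facts are known. For (i) see \cite{RS1}, for (ii) see \cite[Proposition 3.3]{FJ1}; (iii) is standard.

\begin{proposition}\label{lin}
\begin{enumerate}[label={\rm(\roman*)}]
\item The Dirichlet solution operator $A^{-1}:L^\infty(\Omega)\to\cs$ is compact.
\item If $w\in\hs\setminus\{0\}$, $w\ge0$, $Aw\in L^\infty(\Omega)$, and $Aw\ge-Cw$ in $\Omega$, then $w\in\cone$.
\item If $V\in L^\infty(\Omega)$, the Dirichlet eigenfunctions of $A-V$ are bounded. The first eigenvalue is simple and has a positive eigenfunction.
\end{enumerate}
\end{proposition}

\noindent
Given a solution $(\mu,u)$ of \eqref{gen}, we set
\[L=A-\mu f'(u),\qquad Q(\psi)=[\psi]^2-\mu\int_\Omega f'(u)\psi^2\,dx,\]
\[h(t)=tf'(t)-f(t),\qquad P(t)=tf(t)-2F(t)=\int_0^th.\]
The solution is {\em degenerate} if $L$ has a nontrivial kernel in $\hs$. Its {\em Morse index} is the number of negative eigenvalues of $L$.

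\begin{proposition}\label{sol}
Let $(\mu,u)$ solve \eqref{gen}. Then $u\in X\cap\cone$, the functions $u,u'$ are regular in $\Omega$, $u'<0$ in $(0,1)$, and $d^{1-s}u'\to-s\,\partial u<0$ as $x\to1^-$. Moreover, in $\Omega$,
\begin{equation}\label{sym}
Lu'=0,\qquad L(xu')=2s\mu f(u),\qquad Lu=-\mu h(u).
\end{equation}
\end{proposition}
\begin{proof}
By \cite[Corollary 1.2]{JW}, $u$ is even and strictly decreasing in $[0,1]$. Proposition \ref{lin} and the interior Schauder estimates \cite{RS1} give the regularity, and the boundary limit is proved in \cite{FJ2}. Thus $u\in W^{1,1}(\R)$, and \eqref{sym} follows from the distributional identities $Au'=(Au)'$ and $A(xu')=x(Au)'+2sAu$. If $u'(x)=0$ for some $x\in(0,1)$, then
\[0=Au'(x)=\int_0^1\big(K(x-y)-K(x+y)\big)|u'(y)|\,dy>0,\]
which is absurd.
\end{proof}

\begin{lemma}\label{green}
Let $(\mu,u)$ solve \eqref{gen}, and let $w\in\hs$ be even with $Aw\in L^\infty(\Omega)$. Then
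\[\int_\Omega\big(w\,L(xu')-xu'\,Lw\big)\,dx=2\Gamma(1+s)^2\,\partial u\,\partial w.\]
\end{lemma}
\begin{proof}
First let $Aw|_\Omega\in C_c^\infty(\Omega)$. Polarizing the Pohozaev identity of \cite[Theorem 1.4, Proposition 1.6]{RS2} gives
\[\int_\Omega(xu'Aw+xw'Au)\,dx=(2s-1)\int_\Omega wAu\,dx-2\Gamma(1+s)^2\,\partial u\,\partial w.\]
Since $\int_\Omega xw'f(u)=-\int_\Omega w\,(f(u)+xu'f'(u))$, this is the assertion. In general, approximate $Aw|_\Omega$ boundedly and a.e.\ by even functions in $C_c^\infty(\Omega)$, and use Proposition \ref{lin}(i) and $u'\in L^1(\Omega)$.
\end{proof}

\noindent
Part (ii) of the next lemma follows the argument of \cite{FW}.

\begin{lemma}\label{picone}
Let $(\mu,u)$ solve \eqref{gen}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $J=\Omega$ or $J=\{a<|x|<1\}$ with $0<a<1$. Let $\chi\in L^1(\R)$ be nonnegative, and regular and positive in $J$. If $L\chi\ge V\chi$ in $J$ with $V$ bounded, then $Q(\psi)\ge\int_JV\psi^2$ for all $\psi\in\hs$ vanishing outside $J$.
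\item $Q(\psi)>0$ for all odd $\psi\in\hs\setminus\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\psi\in C_c^\infty(\Omega)$, and $\chi\in L^1(\R)$ is regular and nonzero near the support of $\psi$, expanding the square gives
\[Q(\psi)-\int_\Omega\frac{L\chi}{\chi}\psi^2\,dx=\frac12\iint_{\R^2}K(x-y)\chi(x)\chi(y)\Big(\frac\psi\chi(x)-\frac\psi\chi(y)\Big)^2dx\,dy,\]
where $\psi/\chi=0$ off that support. Part (i) follows by density. For (ii) take $\chi=u'$. The odd functions in $C_c^\infty(\Omega\setminus\{0\})$ are dense among the odd functions in $\hs$, so by Fatou's lemma every odd $\psi\in\hs$ satisfies
\[Q(\psi)\ge\iint_{(0,1)^2}\big(K(x-y)-K(x+y)\big)u'(x)u'(y)\Big(\frac\psi{u'}(x)-\frac\psi{u'}(y)\Big)^2dx\,dy\ge0.\]
If $Q(\psi)=0$, then $\psi$ is a multiple of $u'$. Also $L\psi=0$ by minimality, so $\psi$ is bounded. As $u'$ is unbounded, $\psi=0$.
\end{proof}

\subsection{Nodal blocks}\label{ss1}

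For $g\in L^1(\R)$ with compact support, we denote by the corresponding capital letter the extension \cite{CS}
\begin{equation}\label{ext}
G(x,t)=p_s\int_\R\frac{t^{2s}g(y)}{((x-y)^2+t^2)^{(1+2s)/2}}\,dy,\qquad (x,t)\in\R^2_+=\R\times(0,\infty),
\end{equation}
the kernel having integral one. It solves ${\rm div}(t^{1-2s}\nabla G)=0$, is real analytic, tends to $0$ at infinity, and attains the boundary value $g$ at points of continuity. For a suitable $k_s>0$, the form
\[\D(\Psi_1,\Psi_2)=k_s\iint_{\R^2_+}t^{1-2s}\nabla\Psi_1\cdot\nabla\Psi_2\,dx\,dt,\qquad\D(\Psi)=\D(\Psi,\Psi),\]
has the following properties (see \cite{CS,FL}). If $g\in H^s(\R)$, $\Psi\in C_c(\overline{\R^2_+})$, $\D(\Psi)<\infty$, and $\psi=\Psi(\cdot,0)$, then
\begin{equation}\label{weak}
[\psi]^2\le\D(\Psi),\qquad\D(G,\Psi)=\langle Ag,\psi\rangle.
\end{equation}
The identity also holds if $g$ is only regular in $\Omega$, provided the support of $\Psi$ meets $\{t=0\}$ within $\Omega$. Indeed, $g$ is then the sum of a function in $H^s(\R)$ and of a function vanishing near that part of the support, where its extension is $t^{2s}$ times a smooth function.

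We need a local Hopf lemma, of the type proved in \cite{CSi}.

\begin{lemma}\label{hopf}
Let $g\in L^1(\R)$ have compact support and be regular near $x_0$, with $g(x_0)=Ag(x_0)=0$. If $G\ge0$ in a half-disc centered at $(x_0,0)$, then $g\equiv0$.
\end{lemma}
\begin{proof}
Otherwise, by analyticity and the strong maximum principle, $G>0$ in an open half-disc of some radius $2\delta$. The function
\[B(x,t)=t^{2s}\Big(\delta^2-(x-x_0)^2+\frac{t^2}{2+2s}\Big)\]
solves the same equation as $G$. Comparison in $\{B>0,\ 0<t<\delta\}$ gives $G\ge\eps B$ there, for some $\eps>0$. By \eqref{ext}, $-Ag(x_0)=(c_s/p_s)\lim_{t\to0^+}t^{-2s}G(x_0,t)>0$, a contradiction.
\end{proof}

\noindent
We call a compactly supported $g\in L^1(\R)\setminus\{0\}$ {\em admissible} if one of the following holds:
\begin{itemize}
\item[(I)] $g\in H^s(\R)\cap C(\R)$;
\item[(II)] $g=0$ in $\Omega^c$, $g$ is regular in $\Omega$, and $|g|\to\infty$ at both ends of $\Omega$.
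\end{itemize}
A {\em nodal domain} is a component $D$ of $\{G\ne0\}\cap\R^2_+$. Its {\em block} is the set $S$ of all $x$ such that $g(x)\ne0$ and $D$ contains a half-disc centered at $(x,0)$. The blocks partition $\{g\ne0\}$, each is a union of components of this set, and $g$ has one sign on each. Two points lie in the same block exactly when they are the ends of a simple arc through $\R^2_+$ on which $G\neq0$, ends included.

In case (II), Fatou's lemma in \eqref{ext} shows that, in a half-disc centered at $(1,0)$, $G$ has the strict sign that $g$ has near $1$. The same holds at $-1$. So only the blocks on which $g$ is unbounded have nodal domains approaching $(\pm1,0)$. It follows from the maximum principle that, in both cases, every nodal domain has a nonempty block.

We shall repeatedly use two topological facts.
\begin{itemize}
\item[(T1)] Distinct blocks $S,S'$ do not {\em cross}: there are no $x_1<x_2<x_3<x_4$ with $x_1,x_3\in S$ and $x_2,x_4\in S'$. This follows from the Jordan curve theorem.
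\item[(T2)] If $g$ is even, a nodal domain either meets $\{x=0\}$ or lies in an open quadrant. In the first case its block is symmetric. In the second its block lies in $(0,\infty)$ or in $(-\infty,0)$.
\end{itemize}
A block $S$ is {\em tame} if $g$ and $Ag$ are bounded functions on $S$. In case (II) this means $\overline S\subset\Omega$, and any other block contains a one-sided neighborhood of $1$ or $-1$.

\begin{lemma}\label{energy}
Let $g$ be admissible, $S_1,\dots,S_k$ distinct tame blocks, and $\psi=\sum_ic_ig\one_{S_i}$ with $c_i\in\R$. Then $\psi\in H^s(\R)$ and
\[[\psi]^2\le\sum_ic_i^2\int_{S_i}g\,Ag\,dx,\]
with strict inequality unless $\psi$ is a multiple of $g$.
\end{lemma}
\begin{proof}
Let $D_i$ be the nodal domains. The function $(|G|-\eps)^+\one_{D_i}$ is continuous with compact support, and its support meets $\{t=0\}$ within $S_i$. Using it in \eqref{weak} and letting $\eps\to0^+$, we get $\D(G\one_{D_i})=\int_{S_i}gAg$. Put $\Psi=\sum_ic_iG\one_{D_i}$. The same truncation and Fatou's lemma give $[\psi]^2\le\D(\Psi+\zeta)$ for all $\zeta\in C_c^\infty(\R^2_+)$. For $\zeta=0$ this is the inequality. If equality holds, then $\Psi$ solves the extension equation and is analytic. It equals $c_1G$ in $D_1$, hence everywhere.
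\end{proof}

\begin{lemma}\label{side}
Let $(\mu,u)$ solve \eqref{gen}, let $g$ be even and admissible, and let $S\subset(0,1)$ be a tame block. Then $\int_Sg\,Lg\,dx>0$.
\end{lemma}
\begin{proof}
The function $\psi=g\one_S-g\one_{-S}$ is odd. Lemmas \ref{picone}(ii) and \ref{energy} give $0<Q(\psi)\le2\int_SgLg$.
\end{proof}

\section{The time map}\label{sec3}

\noindent
In this section only ${\bf H}_0$ is assumed. The first lemma replaces uniqueness for the Cauchy problem at the origin.

\begin{lemma}\label{cauchy}
No even admissible function $g$ has both of the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g(0)=0$, and near $0$ the function $g$ is regular with $|Ag|\le C|g|$;
\item every block contained in $(0,\infty)$ contains an interval $(R-\eps,R)$, where $R=\max{\rm supp}\,g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $g$ is such a function. It cannot vanish identically near $0$. Otherwise $Ag$ would vanish there too, and its Taylor coefficients would give $\int_0^Rg(y)y^{-1-2s-2k}\,dy=0$ for all integers $k\ge0$. Then $g\equiv0$ by the Weierstrass theorem.

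For small $\delta>0$, no block lies in $(-\delta,\delta)$. Indeed, for such a block $S$, Lemma \ref{energy} gives $[g\one_S]^2\le C\int_Sg^2$, whereas the first eigenvalue of $A$ in $(-\delta,\delta)$ is a positive multiple of $\delta^{-2s}$.

Assume that a symmetric block contains some $x_1\in(0,\delta)$, say with $g(x_1)>0$. Join $\pm x_1$ by an arc on which $G>0$. Together with $[-x_1,x_1]$, it bounds a Jordan domain. A negative nodal domain meeting this Jordan domain would be contained in it, and so would have its block in $(-\delta,\delta)$. Hence $G\ge0$ in a half-disc centered at the origin. Since $g(0)=Ag(0)=0$, this contradicts Lemma \ref{hopf}.

Thus no symmetric block meets $(0,\delta)$. By (ii) there is at most one block $S_*\subset(0,\infty)$. By (T2) and the first paragraph it exists, with $\inf S_*=0$ and $\sup S_*=R$. Any symmetric block would cross $S_*$. So the only blocks are $\pm S_*$, and $g$ has one sign. This again contradicts Lemma \ref{hopf}.
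\end{proof}

\begin{lemma}\label{height}
If $(\mu_1,u_1)$ and $(\mu_2,u_2)$ solve \eqref{gen} and $u_1(0)=u_2(0)$, then the two pairs coincide.
\end{lemma}
\begin{proof}
Rescale so that $Au_i=f(u_i)$ in $(-R_i,R_i)$, where $R_i=\mu_i^{1/(2s)}$, and assume $R_2\le R_1$. Suppose $g=u_1-u_2\not\equiv0$. Then $g$ is even, admissible, and has property (i) of Lemma \ref{cauchy}. If $R_2<R_1$, the whole interval $[R_2,R_1)$ lies in one block. So property (ii), and with it a contradiction, follows once we exclude blocks $S\subset(0,R_2)$.

Let $S$ be such a block. Its nodal domain $D$ lies in $\{x>0\}$. Choose $\{i,j\}=\{1,2\}$ with $u_i>u_j$ in $S$. Denote by $u_i^{-1}$ the inverse of $u_i$ on $[0,R_i]$. The function $u_i^{-1}(u_j(x))-x$ is continuous on $\overline S$, positive in $S$, and zero on $\partial S$. Let $\ell>0$ be its maximum, attained at $x_0\in S$, and put
\[z=u_j-u_i(\cdot+\ell).\]
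Then $z\ge0$ in $S$ and $z(x_0)=0$. Since $u_i(x_0+\ell)=u_j(x_0)>0$, the function $z$ is regular near $x_0$ and $Az(x_0)=0$.

The extension $U_i$ is nonincreasing in $x\ge0$, being a convolution of two symmetric decreasing functions. At a point of $\partial D$ outside $S\times\{0\}$ we have $U_j=U_i$, so there
\[Z(x,t)=U_i(x,t)-U_i(x+\ell,t)\ge0.\]
Hence $Z\ge0$ on $\partial D$, and then in $D$ by the maximum principle. Lemma \ref{hopf} at $x_0$ gives $z\equiv0$. This is impossible, as $z(0)=u_i(0)-u_i(\ell)>0$.
\end{proof}

\noindent
Let $\mathcal M$ be the set of values $u(0)$ of solutions of \eqref{gen}. By Lemma \ref{height}, each $M\in\mathcal M$ corresponds to a single pair $(\mu(M),u_M)$. The following result contains Theorem \ref{main2}.

\begin{theorem}\label{time}
Let ${\bf H}_0$ hold. Then $\mathcal M$ is open and $M\mapsto(\mu(M),u_M)$ is a $C^1$ map into $\R\times X$. The solution $u_M$ is degenerate if and only if $\mu'(M)=0$. In that case the kernel of $L$ is spanned by $\dot u_M=du_M/dM$.
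\end{theorem}
\begin{proof}
On $(0,\infty)\times(X\cap\cone)$ consider the $C^1$ map
\[\mathcal T(\mu,u)=\big(u(0),\,u-\mu A^{-1}f(u)\big)\in\R\times X.\]
Its derivative $\mathcal T'$ at a solution is a compact perturbation of the identity. Suppose $(\alpha,w)\ne(0,0)$ lies in its kernel. Then $w(0)=0$ and $Lw=\alpha f(u)$, so $w$ is regular in $\Omega$. By Proposition \ref{sol},
\[g=w-\frac{\alpha}{2s\mu}\,xu'\]
is even and admissible, of type (I) if $\alpha=0$ and of type (II) otherwise. It satisfies $g(0)=0$ and $Lg=0$. By Lemma \ref{side}, a block in $(0,1)$ cannot be tame, so it contains an interval $(1-\eps,1)$. This contradicts Lemma \ref{cauchy}. Thus $\mathcal T'$ is invertible, and the inverse function theorem gives the first assertion.

Differentiating the equation, we get
\begin{equation}\label{dot}
L\dot u_M=\mu'(M)f(u_M),\qquad\dot u_M(0)=1.
\end{equation}
So $u_M$ is degenerate if $\mu'(M)=0$. Conversely, let $w\ne0$ be in the kernel of $L$. It is even by Lemma \ref{picone}(ii). Since $\mathcal T'(0,w)=(w(0),0)$, we have $(0,w)=w(0)(\mu'(M),\dot u_M)$, which proves the rest.
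\end{proof}

\section{The Morse index}\label{sec4}

\noindent
From now on the reaction satisfies the following hypotheses, which are verified for our examples in Lemma \ref{example}.
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}$] ${\bf H}_0$ holds, $f(0)=0\ge f'(0)$, and there is $b\in[0,1)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $f>0$ in $(b,1)$, $f<0$ in $(0,b)\cup(1,\infty)$, and $F(1)>0$;
\item $h\ge0$ in $[0,b]$, and $h/f$ is strictly decreasing in $(b,1)$;
\item for each $\sigma\in(0,1)$, $m\mapsto\big(F(e^m)-F(\sigma e^m)\big)^+$ is log-concave in $(-\infty,0)$.
\end{enumerate}
\end{itemize}
Every solution has $\mu f(u(0))=Au(0)>0$, and so $b<u(0)<1$.

In this section we fix a solution. Replacing $f$ by $\mu f$, we assume $\mu=1$. By ${\bf H}$(ii), the set
\[Y=\{y\in(0,1):\ u(y)>b,\ h(u(y))>0\}\]
is an interval, possibly empty. For $y\in Y$ put
\[z_y=xu'+\beta_yu,\qquad\beta_y=\frac{2sf(u(y))}{h(u(y))}>0.\]
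This function is even and admissible of type (II). It is positive at $0$ and tends to $-\infty$ at $\pm1$. By \eqref{sym}, $Lz_y=2sf(u)-\beta_yh(u)$, so ${\bf H}$ gives
\begin{equation}\label{sign}
Lz_y>0\ \text{ for $|x|<y$},\qquad Lz_y\le0\ \text{ for $y\le|x|<1$}.
\end{equation}
We also define the even function $\varphi=2s\,uf(u)+xu'h(u)$. For every $y\in Y$,
\begin{equation}\label{phi}
\varphi=u\,Lz_y+h(u)z_y=u\,Az_y-z_y\,Au\quad\text{in $\Omega$}.
\end{equation}
The primitive of $\varphi$ is our Pohozaev function.

\begin{lemma}\label{poh}
We have $\int_0^y\varphi\,dx>0$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Put $E(t)=2s\,tf(t)-P(t)$. Integrating by parts, for $y\in(0,1]$ we have
\[\int_0^y\varphi\,dx=\int_0^yE(u)\,dx+yP(u(y)).\]
Lemma \ref{green} with $w=u$ therefore gives $\int_0^1E(u)\,dx>0$.

By ${\bf H}$, $E\le0$ in $[0,b]$ and $E(1)=2F(1)>0$. In $(b,1)$ the derivative
\[E'=f\,\big(4s-(1-2s)h/f\big)\]
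changes sign at most once. So there is $t_0\in[0,1)$ with $E\le0$ in $[0,t_0]$ and $E\ge0$ in $[t_0,1]$. Thus $y\mapsto\int_0^yE(u)$ is first nondecreasing and then nonincreasing, and hence nonnegative. Finally, if $y\in Y$, then $h\ge0$ in $[0,u(y)]$ and $h(u(y))>0$, so $P(u(y))>0$.
\end{proof}

\begin{lemma}\label{once}
There is $x_*\in(0,1]$ such that $\varphi\ge0$ in $(0,x_*)$ and $\varphi\le0$ in $(x_*,1)$.
\end{lemma}
\begin{proof}
As $\varphi(0)>0$, it suffices to exclude points $0<x_1<x_2<1$ with $\varphi(x_1)<0<\varphi(x_2)$. Suppose they exist. Since $\varphi\le0$ where $u\le b$, we have $u(x_1)>u(x_2)>b$. Then $\varphi(x_1)<0$ forces $h(u(x_1))>0$. So $[x_1,x_2]\subset Y$, and \eqref{sign}, \eqref{phi} give
\[z_y(x_1)<0<z_y(x_2)\quad\text{for all $y\in[x_1,x_2]$}\]
(note that $Lz_y(y)=0$). Let $S_1(y)$ and $S_2(y)$ be the blocks of $z_y$ containing $x_1$ and $x_2$.

\smallskip\noindent
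{\em Step 1: for some $y$ both blocks are symmetric.} Set
\[\mathcal A_1=\{y\in[x_1,x_2]:S_1(y)\not\subset(0,x_2)\},\qquad\mathcal A_2=\{y\in[x_1,x_2]:S_2(y)\not\subset(x_1,1)\}.\]
These sets are relatively open, because if $Z_y\neq0$ on a compact arc, the same holds for nearby $y$.

If $y\notin\mathcal A_1$, then $S_1(y)$ is a tame negative block in $(0,1)$. By Lemma \ref{side} and \eqref{sign} it contains a point $y_1\in(y,x_2)$. If $y\notin\mathcal A_2$, then $S_2(y)$ is a positive, hence tame, block in $(0,1)$. For the same reason it contains a point $y_2\in(x_1,y)$. In particular $x_2\in\mathcal A_1$ and $x_1\in\mathcal A_2$. Moreover no $y$ lies outside both sets, since $x_1<y_2<y_1<x_2$ would be a crossing.

By connectedness there is $y\in\mathcal A_1\cap\mathcal A_2$. We fix it and omit it from the notation. The block $S_2$ contains a point $x_3<x_1$, so by (T1) $S_1$ has no point beyond $x_2$. Since $y\in\mathcal A_1$ and $z(0)>0$, the block $S_1$ contains a negative point, and is symmetric by (T2). Then $x_3<-x_1$, for otherwise $-x_1<x_3<x_1<x_2$ would be a crossing. So $S_2$ is symmetric as well.

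\smallskip\noindent
{\em Step 2: contradiction with Lemma \ref{poh}.} An arc joining $\pm x_2$ on which $Z>0$ encloses the nodal domain $D_1$ of $S_1$. Hence $\overline{D_1}$ is compact, $U$ is positive on it, and $a=\sup S_1\in[x_1,x_2]\subset Y$.

Pick $a'\in S_1$ with $a'>0$. Join $\pm a'$ by an arc in $D_1$, and let $O$ be the Jordan domain bounded by this arc and $[-a',a']$. Choose $\eps>0$ with $-Z/U>\eps$ on the arc, and define
\[\chi=1\ \text{ in $O$},\qquad\chi=\min\Big\{1,-\frac{Z}{\eps U}\Big\}\one_{D_1}\ \text{ in $\R^2_+\setminus O$}.\]
Then $\chi$ extends continuously to $\overline{\R^2_+}$ and has finite energy. Its support is compact and meets $\{t=0\}$ within $[-x_2,x_2]$. By \eqref{phi} and \eqref{weak},
\[\int_\Omega\chi(x,0)\varphi\,dx=\D(Z,\chi U)-\D(U,\chi Z)=k_s\iint_{\R^2_+}t^{1-2s}U^2\,\nabla\Big(\frac ZU\Big)\cdot\nabla\chi\,dx\,dt\le0.\]
The trace $\chi(\cdot,0)$ takes values in $[0,1]$, equals $1$ in $[-a',a']$, and vanishes outside $[-a,a]$. Letting $a'\to a$ we obtain $\int_0^a\varphi\le0$, against Lemma \ref{poh}.
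\end{proof}

\noindent
The next lemma is an oscillation estimate. It requires no monotonicity of the potential.

\begin{lemma}\label{sturm}
Let $\rho\in L^\infty(\Omega)$ be even and nonnegative. Assume that $0$ is the second eigenvalue of $L+\rho$ on even functions, with eigenfunction $w$. Then, up to replacing $w$ by $-w$, there is $y\in(0,1)$ such that $w\ge0$ for $|x|\le y$ and $w\le0$ for $|x|\ge y$. Moreover $Q(w^\pm)+\int_\Omega\rho\,(w^\pm)^2<0$.
\end{lemma}
\begin{proof}
The function $w$ changes sign, is admissible of type (I), and has only tame blocks. Since $wLw=-\rho w^2\le0$, all blocks are symmetric by Lemma \ref{side} and (T2).

Suppose there are at least three blocks. Choose two of them and a nonzero $\psi=c_1w\one_{S_1}+c_2w\one_{S_2}$ orthogonal to the first eigenfunction. It is even and not a multiple of $w$, so Lemma \ref{energy} gives $Q(\psi)+\int\rho\psi^2<0$. This is impossible, as the second even eigenvalue is $0$.

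Hence the blocks are $\{w>0\}$ and $\{w<0\}$, and the last assertion follows from Lemma \ref{energy}. If $w$ had alternating signs at $0<x_1<x_2<x_3$, then $-x_2<x_1<x_2<x_3$ would be a crossing. This gives $y$.
\end{proof}

\begin{theorem}\label{index}
Let ${\bf H}$ hold. For every solution of \eqref{gen}, the second eigenvalue of $L$ in $\hs$ is positive.
\end{theorem}
\begin{proof}
By Lemma \ref{picone}(ii) we may restrict to even functions. For $\tau\in[0,1]$ set
\[J_\tau=\{\tau x_*<|x|<1-\tau(1-x_*)\},\qquad L_\tau=L+\frac{h(u)^+}{u}\one_{\Omega\setminus J_\tau},\]
and let $Q_\tau$ be the quadratic form of $L_\tau$. The added potentials are uniformly bounded and depend continuously on $\tau$ in $L^1(\Omega)$, so the eigenvalues are continuous in $\tau$. Lemma \ref{picone}(i) with $\chi=u$ gives
\begin{equation}\label{low}
Q_\tau(\psi)\ge-\int_{J_\tau}\frac{h(u)^+}{u}\psi^2\,dx.
\end{equation}
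As $J_1=\emptyset$, we have $Q_1\ge0$, so the second eigenvalue of $L_1$ is positive. Also $L_0=L$. If the theorem fails, the second even eigenvalue of $L_\tau$ is therefore $0$ for some $\tau\in[0,1)$. Let $w$ and $y$ be given by Lemma \ref{sturm}.

We claim that $y\in Y\cap J_\tau$. If $u(y)\le b$, then $L(-xu')=-2sf(u)\ge0$ for $y<|x|<1$. Lemma \ref{picone}(i) with $\chi=-xu'$ would give $Q_\tau(w^-)\ge Q(w^-)\ge0$, which is false. So $u(y)>b$. Next, since $Q_\tau(w^\pm)<0$, \eqref{low} provides $y_1,y_2\in J_\tau$ with $0<y_1<y<y_2$ and $h(u(y_1))>0$. Thus $y\in J_\tau$, and $h(u(y))>0$ by ${\bf H}$(ii). The claim is proved.

By \eqref{phi},
\[L_\tau z_y=\begin{cases}Lz_y&\text{in $J_\tau\cup\{h(u)\le0\}$}\\ \varphi/u&\text{elsewhere in $\Omega$.}\end{cases}\]
Since $y\in J_\tau$, \eqref{sign} and Lemma \ref{once} show that $wL_\tau z_y\ge0$ a.e.\ in $\Omega$. The inequality is strict in the nonempty open set $J_\tau\cap\{w>0\}$. On the other hand, $L_\tau w=0$ and $\partial w\le0$, so Lemma \ref{green} gives
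\[\int_\Omega wL_\tau z_y\,dx=\int_\Omega(wLz_y-z_yLw)\,dx=2\Gamma(1+s)^2\,\partial u\,\partial w\le0.\]
This is a contradiction.
\end{proof}

\section{The turning point}\label{sec5}

\noindent
We begin with a first integral, valid for every solution $(\mu,u)$ of \eqref{gen}. For $x\in(0,1)$ define
\[E_x=\big\{(y,z):\ y\in\Omega\setminus[0,x],\ 0<z<x\big\},\qquad d\pi_u=\frac{c_s}{2s}\,\frac{|u'(y)|\,|u'(z)|}{|y-z|^{2s}}\,dy\,dz,\]
and set $I_u(x)=\pi_u(E_x)>0$.

\begin{lemma}\label{first}
For all $x\in(0,1)$ we have $I_u(x)=\mu\big(F(u(0))-F(u(x))\big)$.
\end{lemma}
\begin{proof}
Writing increments of $u$ as integrals of $u'$ and using Fubini's theorem, we get
\[A_\eps u(z)=\frac{c_s}{2s}\int_\Omega\frac{{\rm sgn}(z-y)\,u'(y)}{\max\{|y-z|,\eps\}^{2s}}\,dy.\]
Multiply by $-u'(z)$ and integrate over $z\in(0,x)$. The part with $y\in(0,x)$ vanishes by antisymmetry. In $E_x$ we have ${\rm sgn}(z-y)u'(y)=|u'(y)|$. Now let $\eps\to0^+$, using uniform convergence on the left and monotone convergence on the right.
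\end{proof}

\noindent
In the rest of this section $(\mu,u)$ is a degenerate solution. By Theorem \ref{index}, $0$ is the first eigenvalue of $L$. Thus $Q\ge0$, and there is $w\in X\cap\cone$, regular in $\Omega$, with $Lw=0$. Testing with $u$ gives
\begin{equation}\label{orth}
\int_0^1h(u)w\,dx=0.
\end{equation}
Let $\eta=-w/u'$. It is odd and continuous in $\Omega\setminus\{0\}$, positive in $(0,1)$, and $\eta(1^-)=0$.

\begin{lemma}\label{mono}
The function $\eta$ is nonincreasing in $(0,1)$.
\end{lemma}
\begin{proof}
Suppose $\eta(x_1)<c<\eta(x_2)$ with $0<x_1<x_2<1$. The function $g=w+cu'$ is admissible of type (II) and $Lg=0$. It tends to $+\infty$ at $-1$ and to $-\infty$ at $1$. A tame block $S$ would give $Q(g\one_S)<0$ by Lemma \ref{energy}. So there is none, and the only blocks are $\{g>0\}$ and $\{g<0\}$. But $g(0)>0$, $g(x_1)<0$, $g(x_2)>0$, and $g<0$ near $1$, against (T1).
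\end{proof}

\noindent
Hence $|d\eta|=-d\eta$ is a positive measure on $(0,1)$, giving mass $\eta(z)$ to $(z,1)$. For an odd increasing homeomorphism $T$ of $[-1,1]$, put
\[\varrho_T(y,z)=\frac{T(y)-T(z)}{y-z}>0.\]

\begin{lemma}\label{wron}
For every such $T$,
\[\int_0^1\Big(\int_{E_x}\varrho_T\,d\pi_u\Big)|d\eta|(x)=\int_0^1I_u(x)\,|d\eta|(x)\in(0,\infty).\]
\end{lemma}
\begin{proof}
Set
\[\omega(y,z)=u'(z)w(y)-w(z)u'(y)=u'(y)u'(z)\big(\eta(z)-\eta(y)\big).\]
For $-1<z<y<1$ we have $\omega\ge0$. This follows from Lemma \ref{mono} if $y,z$ have the same sign, and from the first expression otherwise. Define the Wronskian
\[\mathcal W(\xi)=\iint_{\{z<\xi<y\}}K(y-z)\,\omega(y,z)\,dy\,dz,\qquad\xi\in\Omega,\]
and define $\mathcal W_\eps$ in the same way with $K_\eps$. Since $K_\eps\omega$ is antisymmetric and integrable,
\[\mathcal W_\eps(\xi)-\mathcal W_\eps(0)=\int_0^\xi\big(wA_\eps u'-u'A_\eps w\big)\,dx.\]
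The right-hand side tends to $0$, because $Lu'=Lw=0$. By monotone convergence, $\mathcal W\equiv\mathcal W(0)$. As $|u'(y)|\le C|y|^{\min\{1,2s\}}$ near $0$, we also have
\[0<\mathcal W(0)\le C\int_0^1|u'(y)|\,y^{-2s}\,dy<\infty.\]

Now let $z\in(0,1)$. The $|d\eta|$-measure of $\{x:(y,z)\in E_x\}$ is $\eta(z)-\eta(y)$ if $y>z$, it is $\eta(z)$ if $y<0$, and it is $0$ otherwise. Apply Tonelli's theorem and average over the symmetry $(y,z)\mapsto(-z,-y)$. The left-hand side of the statement becomes
\[\frac1{4s}\iint_{\{-1<z<y<1\}}K(y-z)\,\omega(y,z)\big(T(y)-T(z)\big)\,dy\,dz=\frac1{4s}\int_{-1}^1\mathcal W(\xi)\,dT(\xi)=\frac{\mathcal W(0)}{2s}.\]
This does not depend on $T$, and the identity map has $\varrho_T\equiv1$.
\end{proof}

\begin{theorem}\label{fold}
Let ${\bf H}$ hold and let $(\mu,u)$ be a degenerate solution of \eqref{gen}. Then every other solution $(\tilde\mu,\tilde u)$ has $\tilde\mu>\mu$. In particular, there is at most one degenerate solution.
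\end{theorem}
\begin{proof}
Put $M=u(0)$ and $\gamma=\tilde u(0)/M$. Let $T$ be the odd increasing homeomorphism of $[-1,1]$ with $\tilde u\circ T=\gamma u$. It is a $C^1$ diffeomorphism of $(0,1)$, and a change of variables gives
\[I_{\tilde u}(T(x))=\gamma^2\int_{E_x}\varrho_T^{-2s}\,d\pi_u.\]
Let $\bar\varrho(x)$ be the mean of $\varrho_T$ over $E_x$ with respect to $\pi_u$. By Lemma \ref{wron} it is finite for $|d\eta|$-a.e.\ $x$. For such $x$, Jensen's inequality yields
\begin{equation}\label{jensen}
\log\frac{I_{\tilde u}(T(x))}{\gamma^2I_u(x)}\ge-2s\log\bar\varrho(x)\ge2s\big(1-\bar\varrho(x)\big).
\end{equation}

Next we bound the same quantity from above. With $\sigma=u(x)/M$, set
\[\Lambda(m)=\log\big(F(e^m)-F(\sigma e^m)\big)-2m.\]
By ${\bf H}$(iii) and Lemma \ref{first}, $\Lambda$ is finite and concave on an interval containing $\log M$ and $\log(\gamma M)$. Moreover $\Lambda'(\log M)=\mu\big(P(M)-P(u(x))\big)/I_u(x)$. Applying Lemma \ref{first} to both solutions, we get
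\begin{equation}\label{concave}
\begin{split}
\log\frac{I_{\tilde u}(T(x))}{\gamma^2I_u(x)}&=\log\frac{\tilde\mu}\mu+\Lambda(\log(\gamma M))-\Lambda(\log M)\\
&\le\log\frac{\tilde\mu}\mu+\mu\,\frac{P(M)-P(u(x))}{I_u(x)}\,\log\gamma.
\end{split}
\end{equation}

Combine \eqref{jensen} and \eqref{concave}, multiply by $I_u(x)$, and integrate against $|d\eta|$. By Lemma \ref{wron}, $\int_0^1(1-\bar\varrho)I_u\,|d\eta|=0$. By Fubini's theorem and \eqref{orth},
\[\int_0^1\big(P(M)-P(u(x))\big)|d\eta|(x)=\int_0^1h(u)\,|u'|\,\eta\,dz=\int_0^1h(u)w\,dz=0,\]
all integrals being absolutely convergent. We are left with
\[0\le\log\frac{\tilde\mu}\mu\,\int_0^1I_u\,|d\eta|,\]
so $\tilde\mu\ge\mu$.

If $\tilde\mu=\mu$, both inequalities in \eqref{jensen} are equalities for some $x$. Then $\varrho_T\equiv1$ in $E_x$, so $T(y)-y$ is constant and $T$ is the identity. Thus $\tilde u=\gamma u$, and the equations give $f(\gamma t)=\gamma f(t)$ for $t\in[0,M]$. Hence $h/f$ takes the same value at $M$ and $\gamma M$, which both lie in $(b,1)$. By ${\bf H}$(ii), $\gamma=1$ and $\tilde u=u$.
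\end{proof}

\section{Exact multiplicity}\label{sec6}

\noindent
It remains to describe the time map near the ends of its domain, and to check ${\bf H}$ for the logistic reaction.

\begin{lemma}\label{proper}
Let ${\bf H}$ hold. Then $\mathcal M\ne\emptyset$, $\sup\mathcal M=1$, and $\{M\in\mathcal M:\mu(M)\le C\}$ is compact for every $C>0$.
\end{lemma}
\begin{proof}
Let $\bar F(t)=\int_0^tf\one_{[0,1]}$. For each $\mu>0$ the coercive functional $[u]^2/2-\mu\int_\Omega\bar F(u)$ has a minimizer $u^\mu\in\hs$. Testing with $(u^\mu)^-$ and $(u^\mu-1)^+$ gives $0\le u^\mu\le1$. By minimality,
\[\int_\Omega F(u^\mu)\,dx\ge\int_\Omega\bar F(\psi)\,dx-\frac{[\psi]^2}{2\mu}\quad\text{for all $\psi\in\hs$}.\]
Since $F<F(1)$ in $[0,1)$, it follows that $\int_\Omega F(u^\mu)\to2F(1)$ and $\max u^\mu\to1$ as $\mu\to\infty$. By Proposition \ref{lin}(ii), $u^\mu$ solves \eqref{gen} for large $\mu$. This proves the first two assertions.

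Let $(\mu_n,u_n)$ be solutions with $\mu_n\le C$. By Proposition \ref{lin}(i), a subsequence converges in $\R\times X$. If $\hat\lambda_1$ is the first eigenvalue of $A$ in $\Omega$, testing with $u_n$ gives
\[\hat\lambda_1\le\mu_n\sup_{0<t\le u_n(0)}\frac{f(t)}t.\]
As $f'(0)\le0$, both $\mu_n$ and $u_n(0)$ stay away from $0$. So the limit solves \eqref{gen}, again by Proposition \ref{lin}(ii).
\end{proof}

\begin{lemma}\label{example}
Let $2<q<r$, $a\ge0$, and $f(t)=(1+a)t^{q-1}-t^{r-1}-at$. If $F(1)>0$, then ${\bf H}$ holds. In particular it holds for $t^{q-1}-t^{r-1}$, and for $t(t-b)(1-t)$ with $0<b<1/2$.
\end{lemma}
\begin{proof}
The function $f(t)/t$ starts from $-a$, is strictly increasing and then strictly decreasing, and vanishes at $1$. Since $F(1)>0$, the point $1$ is its larger zero. Let $b\in[0,1)$ be the smaller one. This gives ${\bf H}$(i), and $h=t^2(f/t)'\ge0$ in $[0,b]$.

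Write $f(t)=t^{q-1}\theta(\log t)$, where $\theta(m)=1+a-e^{(r-q)m}-ae^{(2-q)m}$ is strictly concave. Then $h/f=q-2+(\theta'/\theta)(\log t)$ is strictly decreasing in $(b,1)$. Finally,
\[F(e^m)-F(\sigma e^m)=e^{qm}\int_\sigma^1\tau^{q-1}\theta(m+\log\tau)\,d\tau,\]
and the integral is concave in $m$. This gives ${\bf H}$(iii). The two special cases are $a=0$ and $(q,r,a)=(3,4,b)$.
\end{proof}

\begin{theorem}\label{exact}
Let $s\in(0,1)$ and let ${\bf H}$ hold. Then $\mathcal M=(M_0,1)$ for some $M_0\in[b,1)$, and $\mu(M)\to\infty$ at both ends. There is $M_*\in\mathcal M$ with $\mu'<0$ in $(M_0,M_*)$ and $\mu'>0$ in $(M_*,1)$.

Consequently, with $\mu_*=\mu(M_*)$, problem \eqref{gen} has no solution for $\mu<\mu_*$, exactly one for $\mu=\mu_*$, and exactly two for $\mu>\mu_*$. The two solutions $\overline u_\mu,\underline u_\mu$ satisfy $\overline u_\mu-\underline u_\mu\in\cone$. They are nondegenerate, with Morse index $0$ and $1$ respectively, and both tend to $u_{M_*}$ in $\cs$ and in $\hs$ as $\mu\to\mu_*^+$.
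\end{theorem}
\begin{proof}
By Lemma \ref{proper}, $\mu(M)\to\infty$ at both ends of each component of the open set $\mathcal M$. So each component contains a critical point of $\mu$. By Theorems \ref{time} and \ref{fold} there is at most one critical point altogether. This gives the shape of the time map, the number of solutions, their nondegeneracy, and the convergence in $\cs$. Convergence in $\hs$ follows from the equation. We denote by $\overline u_\mu$ the solution with $M>M_*$.

Let $\nu(M)$ be the first eigenvalue of $L$ at $u_M$, and $e_M>0$ its $L^2$-normalized eigenfunction. Both depend continuously on $M$, and $\nu$ vanishes exactly at $M_*$. By \eqref{dot},
\[\nu(M)\int_\Omega e_M\dot u_M\,dx=\mu'(M)\int_\Omega e_Mf(u_M)\,dx.\]
At $M_*$ the function $\dot u_M$ is a positive multiple of $e_M\in\cone$. Both integrals are then positive, the second by Lemma \ref{green}. So $\nu$ has the sign of $\mu'$ near $M_*$, and hence in all of $\mathcal M$. Together with Theorem \ref{index}, this gives the Morse indices.

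Since $\dot u_M\in\cone$ near $M_*$, we have $\overline u_\mu-\underline u_\mu\in\cone$ for $\mu$ close to $\mu_*$. The set of $\mu\in(\mu_*,\infty)$ with this property is open, and it is relatively closed by Proposition \ref{lin}(ii). So it is the whole half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k=\lambda^{1/(r-q)}$. If $u$ solves $(P_\lambda)$, testing with $(u-k)^+$ gives $u\le k$. So $u$ solves $(P_\lambda)$ if and only if $u/k$ solves \eqref{gen} with
\[f(t)=t^{q-1}-t^{r-1},\qquad\mu=\lambda^{(r-2)/(r-q)},\]
and the linearized operators coincide. Lemma \ref{example} and Theorem \ref{exact} give every assertion except the monotonicity of $u_\lambda=k\overline u_\mu$.

For $M>M_*$ the form $Q$ is positive definite and $L\dot u_M>0$ by \eqref{dot}. Testing with $(\dot u_M)^-$ gives $\dot u_M\ge0$. Thus $\overline u_\mu$ is nondecreasing in $\mu$. Since $k$ and $\mu$ are strictly increasing in $\lambda$, so is $u_\lambda$.
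\end{proof}

\begin{remark}\label{limits}
When $b=0$, hypothesis ${\bf H}$(iii) follows from ${\bf H}$(ii). Indeed, $y\mapsto e^yf(e^y)$ is then log-concave in $(-\infty,0)$, and so is its integral over the moving interval $(m+\log\sigma,m)$, by Pr\'ekopa's theorem \cite{P}.

The assumption $p=2$ gives us the extension, and hence (T1). The assumption $N=1$ is used in Lemmas \ref{side}, \ref{height}, \ref{mono}, and \ref{wron}. In higher dimension the radial derivative of a solution no longer solves the radial linearized equation, and these proofs do not carry over.
\end{remark}

\end{document}
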